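\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}\newcommand{\cP}{\mathcal P}
\newcommand{\js}{\mathcal J_s}
\newcommand{\Oe}{\Omega_\e}
\newcommand{\pin}{p_{\rm in}}
\newcommand{\pou}{p_{{\rm out},1}}
\newcommand{\pod}{p_{{\rm out},2}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
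\newcommand{\Rey}{\mathrm{Re}}

\title{The exact homogenization error for the flow along and through a stent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a steady pressure-driven flow in a plane artery, separated from a
collateral artery or from an aneurysmal sac by a periodic row of wires of size
$\e$. Mili\v si\'c estimated the error of a first order homogenized
approximation by $O(\e^\kappa)$ for every $\kappa<3/2$. We prove an optimal
pointwise estimate, valid up to the wires and up to the ends of the stent.
It shows that the velocity error in $L^q$ is asymptotic to an explicit positive
constant times $\e^{1+1/q}$ for all $1<q<\infty$. In particular the exponent
$3/2$ is attained and cannot be improved. The pressure error is $O(\e^{3/2})$ in
a norm stronger than the one used before. We also compute the next term of the
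expansion. It has order $\e^2|\log\e|$, it is generated by the ends of the
stent, and it gives an explicit correction to the flow-rate. For the collateral
artery, the $L^q$ asymptotics and the flow-rate formula extend to the steady
Navier--Stokes equations at all Reynolds numbers outside a discrete set.
\end{abstract}

\noindent\textbf{AMS subject classifications.} 76D07, 76D05, 35B27, 35B65.

\noindent\textbf{Key words.} Stent, sieve, Stokes equations, boundary layers,
corner singularities, large-scale regularity, optimal error estimates.

\section{Introduction}

A wired stent has to let enough blood reach the side branches that it covers,
and it has to calm the flow in an aneurysm lying behind it. Both effects depend
on the small flow that leaks between the wires. Since it is expensive to resolve
the wires numerically, one looks for a macroscopic description of this flow,
together with its accuracy.

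Mili\v si\'c \cite{Mi} introduced a two-dimensional model of both situations.
A Stokes flow $(u_\e,p_\e)$, driven by prescribed pressures, runs along and
through a row of obstacles of size and period $\e$. He built an averaged first
order approximation $(\bar u_\e,\bar p_\e)$, and his main theorem reads
\begin{equation}\label{old}
\|u_\e-\bar u_\e\|_{L^2}+\|p_\e-\bar p_\e\|_{H^{-1}}\le C_\kappa\,\e^\kappa
\qquad\text{for every }\kappa<\tfrac32 .
\end{equation}
Here the $H^{-1}$ norm is taken separately above, inside and below the layer of
wires. The loss in the exponent comes from the two corners where the stent
meets the boundary. They are treated with correctors in weighted spaces,
following the scalar studies \cite{BBM,Mi2}. We know of no later improvement of
\eqref{old}.

In this paper we determine the error. We bound it pointwise once the periodic
boundary layer has been subtracted, and deduce its exact size in every $L^q$,
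$1<q<\infty$, and its order in $L^\infty$ (Theorem \ref{thm1}). This contains
\eqref{old} with $\kappa=3/2$, and shows that no larger exponent is possible.
In $L^1$, and for the flow-rate, the leading error has order $\e^2|\log\e|$; we
compute it in Theorem \ref{thm2}. Theorem \ref{thm3} treats the aneurysm and
Theorem \ref{thm4} includes inertia. No symmetry of the wires is assumed. For
asymmetric wires two coefficients have to be added to the approximation of
\cite{Mi}; see Remark \ref{rem:coupling}.

Sieves crossed by a prescribed flux were studied by Conca \cite{Co} and Allaire
\cite{Al}. For a prescribed pressure drop, Sperone \cite{Sp} proves that a
sieve becomes a wall in the limit. Effective transmission laws for thin porous
layers are surveyed and tested in \cite{KIG}, and tensorial laws for membranes
were derived formally by Zampogna and Gallaire \cite{ZG}. The order $\e^{3/2}$
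is familiar from wall laws at rough impermeable walls \cite{JM01}. The
interaction of a thin periodic layer with corners was analysed for a scalar
Neumann problem in \cite{DSS}. The corner flows that we use are classical
similarity solutions \cite{Ta}, and the resulting $1/r$ pressure singularity at
the edge of a porous wall is examined in \cite{NP}.

Our proof uses no corner correctors on unbounded domains. It rests on a
Lipschitz estimate for the velocity and the pressure which is uniform in $\e$
and holds across the stent, corners included. By duality it gives a kernel
bound for the perforated problem, through which a residual carried by the stent
is propagated without loss. The passage from Lipschitz estimates to kernel
bounds goes back to Avellaneda and Lin \cite{AL}, and we use the iteration of
Armstrong and Smart \cite{AS}. For Stokes flows over rough impermeable walls
such estimates are due to G\'erard-Varet \cite{GV} and to Higaki, Prange and
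Zhuge \cite{HP,HPZ}. Here there is fluid on both sides, the pressure jumps, and
the boundary condition changes type at the corners. We do not address
three-dimensional or unsteady flows, nor the implicit interface problem proposed
in \cite{Mi}.

Section \ref{s2} fixes the setting and Section \ref{s3} states the results.
The uniform estimates are proved in Section \ref{s4} and applied in Section
\ref{s5}. Two appendices deal with local boundedness and with the periodic
boundary layers.

\section{Geometry and problem settings}\label{s2}

\subsection{Geometry}
The obstacle $\js\subset(0,1)^2$ is the closure of a nonempty Lipschitz open
set, and $(0,1)^2\setminus\js$ is connected. Several components are allowed.
The number $1/\e$ is a large integer. We set
\[
\begin{gathered}
\Omega_1=(0,1)^2,\quad \Omega_2=(0,1)\times(-1,0),\quad
\Gamma_0=(0,1)\times\{0\},\quad \Omega=(0,1)\times(-1,1),\\
S_\e=\bigcup_{0\le i<1/\e}\e(\js+ie_1),\qquad \Oe=\Omega\setminus S_\e,\qquad
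Z=(0,1)\times\RR .
\end{gathered}
\]
The inlet and the outlets are $\Gamma_{\rm in}=\{0\}\times(0,1)$,
$\Gamma_{{\rm out},1}=\{1\}\times(0,1)$ and
$\Gamma_{{\rm out},2}=(0,1)\times\{-1\}$. Their union is $\Gamma_N$, and
$\Gamma_D=\partial\Omega\setminus\Gamma_N$. The \emph{corners} are the points
$O_j=(j,0)$, $j=0,1$. The unit tangent to the boundary is $\tau$.

\subsection{Notations and definitions}
The constants $C,c>0$ never depend on $\e$.
\begin{enumerate}[(i)]
\item We use the weights
\[
r_j=\max(|x_1-j|,|x_2|),\quad r=\min(r_0,r_1),\quad \rho=\e+r,\quad
d=\e+|x_2|,\quad \delta=\min(d,r).
\]
\item We put $B(x,t)=\Omega\cap(x+(-t,t)^2)$, $B_x=B(x,d(x)/4)$, and
\[
\av f_q(x)=\Big(\frac1{|B_x|}\int_{B_x}|f|^q\Big)^{1/q},\qquad \av f=\av f_2 .
\]
On $B_x$ the weights $d$ and $\rho$ are comparable to their values at $x$. By
Fubini's theorem, $\|f\|_{L^2(\Omega)}\le C\|\av f\|_{L^2(\Omega)}$.
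\item Capital letters denote velocity--pressure pairs, $U=(u,p)$ and $V=(v,s)$.
We write
\[
\begin{gathered}
\sigma(U)=\nabla u-pI,\qquad DU=(\nabla u,p),\qquad \cD U=(\nabla u,p,u/d),\\
\cA(U,V)=\int_\Omega\nabla u:\nabla v-p\dive v-s\dive u .
\end{gathered}
\]
Functions that jump across $\Gamma_0$ are differentiated on each side
separately. For a Lipschitz function $\zeta$,
\begin{equation}\label{comm}
\cA(\zeta U,V)=\cA(U,\zeta V)+\cC_\zeta(U,V),\qquad
\cC_\zeta(U,V)=\int_\Omega u\cdot\sigma(V)\nabla\zeta-v\cdot\sigma(U)\nabla\zeta .
\end{equation}
\item Among the pairs $U\in H^1(\Omega)^2\times L^2(\Omega)$ with $u=0$ on
$\Gamma_D$ and $u\cdot\tau=0$ on $\Gamma_N$, those with $U=0$ in $S_\e$ form
the space $X_\e$, and those with $u=0$ on $\Gamma_0$ form the space $X_0$. Both
are normed by $\|DU\|_{L^2(\Omega)}$.
\item The cut-off $\theta$ is a smooth function of $y_2$, equal to $0$ for
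$|y_2|\le1$ and to $1$ for $|y_2|\ge2$. On $\Omega$ it stands for
$\theta(x_2/\e)$. Multiplication by $\theta$ maps $X_\e$ to $X_0$, and $X_0$ to
$X_\e$.
\item Vectors of $\RR^3$ are indexed by $+,-,n$. The load that $U$ exerts on
$\Gamma_0$ is
\[
\xi[U](x_1)=\big(\partial_2u_1(x_1,0^+),\ -\partial_2u_1(x_1,0^-),\
p(x_1,0^+)-p(x_1,0^-)\big).
\]
\end{enumerate}

\section{Main results}\label{s3}

\subsection{The case of a collateral artery}
Given three constant pressures, the problem is
\begin{equation}\label{exact}
\left\{\begin{aligned}
&-\Delta u_\e+\nabla p_\e=0,\quad \dive u_\e=0 &&\text{in }\Oe,\\
&u_\e=0\ \text{ on }\Gamma_D\cup\partial S_\e,\qquad u_\e\cdot\tau=0&&\text{on }\Gamma_N,\\
&p_\e=\pin,\ \pou,\ \pod&&\text{on }\Gamma_{\rm in},\ \Gamma_{{\rm out},1},\ \Gamma_{{\rm out},2}.
\end{aligned}\right.
\end{equation}
We subtract a constant so that $\pod=0$, and extend $U_\e=(u_\e,p_\e)$ by zero
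to $S_\e$. Then $U_\e\in X_\e$ is the unique solution of
\[
\cA(U_\e,V)=\Lambda(v):=\int_{\Gamma_{\rm in}}\pin v_1-\int_{\Gamma_{{\rm out},1}}\pou v_1
\qquad\text{for all }V\in X_\e .
\]
The approximation has three ingredients.
\begin{enumerate}[(a)]
\item Let $a=(\pin-\pou)/2$. The limit flow $U^0$ vanishes in $\Omega_2$. In
$\Omega_1$ it is the Poiseuille flow $u^0=ax_2(1-x_2)e_1$, $p^0=\pin-2ax_1$.
Its load is $\xi^0(x_1)=(a,0,\pin-2ax_1)$.
\item For $\xi\in\RR^3$, let $(N^\xi,\Pi^\xi)$ be the Stokes flow in the plane
that is $1$-periodic in $y_1$, has no slip on $\js+\mathbb Ze_1$ (where it is
extended by zero), and approaches
\begin{equation}\label{far}
N^\xi_\infty=(\xi_\pm|y_2|+b_\pm)e_1-b_ne_2\quad(\pm y_2>0),\qquad
\Pi^\xi_\infty=\xi_n\one_{\{y_2>0\}}
\end{equation}
as $|y_2|\to\infty$. The vector $b$ is part of the unknown. We have $b=M\xi$,
where $M$ is a symmetric matrix and $M_{nn}>0$ (Proposition \ref{cell}). The
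boundary layers are $\beta^\xi=N^\xi-N^\xi_\infty$ and
$\varpi^\xi=\Pi^\xi-\Pi^\xi_\infty$.
\item For $b:(0,1)\to\RR^3$, consider the macroscopic problem
\begin{equation}\label{macro}
\left\{\begin{aligned}
&-\Delta u+\nabla p=0,\quad\dive u=0&&\text{in }\Omega_1\cup\Omega_2,\\
&u=0\ \text{ on }\Gamma_D,\qquad u\cdot\tau=p=0&&\text{on }\Gamma_N,\\
&u(x_1,0^\pm)=b_\pm e_1-b_ne_2&&\text{on }\Gamma_0 .
\end{aligned}\right.
\end{equation}
For $h\in L^4(\Omega)^2$, let $V_h\in X_0$ solve $\cA(V_h,V)=\int h\cdot v$ for
all $V\in X_0$. Its load is H\"older continuous on $[0,1]$ (Lemma \ref{reg}).
The very weak solution of \eqref{macro} is characterized by Green's formula
\begin{equation}\label{green}
\int_\Omega u\cdot h=\int_0^1b\cdot\xi[V_h]\,dx_1\qquad\text{for all }h\in L^4(\Omega)^2 .
\end{equation}
We denote by $U^1$ the solution for $b=M\xi^0$.
\end{enumerate}
The averaged approximation and the full one are
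\[
(\bar u_\e,\bar p_\e)=U^0+\e U^1,\qquad
\cU_\e=\bar u_\e+\e\beta^{\xi^0(x_1)}(x/\e),\qquad
\cP_\e=\bar p_\e+\varpi^{\xi^0(x_1)}(x/\e).
\]

\begin{theorem}\label{thm1}
For small $\e$ we have, almost everywhere in $\Omega$,
\begin{equation}\label{point}
|u_\e-\cU_\e|+\av{\delta\,(p_\e-\cP_\e)}\le C\omega,\qquad
\omega:=\frac{\e^2}{\rho}\Big(1+\frac d\rho\log\frac\rho\e\Big).
\end{equation}
Moreover, the following hold.
\begin{enumerate}[\rm(i)]
\item $\|u_\e-\bar u_\e\|_{L^2(\Omega)}+\|\delta(p_\e-\bar p_\e)\|_{L^2(\Omega)}\le C\e^{3/2}$,
and therefore
\[
\|p_\e-\bar p_\e\|_{H^{-1}(\Oe)}+\|p_\e-\bar p_\e\|_{H^{-1}(\Omega_1\cup\Omega_2)}\le C\e^{3/2}.
\]
\item For every $1<q<\infty$,
\begin{equation}\label{limit}
\lim_{\e\to0}\frac{\|u_\e-\bar u_\e\|_{L^q(\Omega)}}{\e^{1+1/q}}
=K_q:=\Big(\int_0^1\!\!\int_Z|\beta^{\xi^0(t)}(y)|^q\,dy\,dt\Big)^{1/q}.
\end{equation}
Unless the three pressures are equal, $K_q>0$ and
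$c\e\le\|u_\e-\bar u_\e\|_{L^\infty(\Omega)}\le C\e$.
\item $\|u_\e-\cU_\e\|_{L^2(\Omega)}+\|\delta(p_\e-\cP_\e)\|_{L^2(\Omega)}\le C\e^2|\log\e|^{3/2}$.
\end{enumerate}
\end{theorem}

The norm of $H^{-1}(\Oe)$ dominates the broken norm in \eqref{old}.

\begin{remark}\label{rem:coupling}
If $M_{+n}=M_{-n}=0$, then $(\bar u_\e,\bar p_\e)$ is the approximation of
\cite{Mi}. In the notation of that paper, $M_{\pm+}$ is the limit of
$\beta_1+\Upsilon_1$ at $\pm\infty$, and $1/M_{nn}$ is the jump of the pressure
associated with $\chi$. These two entries vanish when $\js$ is symmetric under
$y_1\mapsto1-y_1$. It is asserted in \cite{Mi} that $\chi\to-e_2$ for every
obstacle, which means that they always vanish. This is not so (Proposition
\ref{asym}). When one of them is nonzero, leaving it out changes $u^1$ already
for $\pin=\pou\ne0$, and by Theorem \ref{thm1} the $L^2$ error is then of exact
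order $\e$.
\end{remark}

To describe the next term we introduce, for $j=0,1$,
\begin{equation}\label{Gj}
G_j=\frac1{\pi^2-4}\begin{pmatrix}0&0&0\\0&4\pi&-8(-1)^j\\0&-8(-1)^j&8(\pi^2-2)/\pi\end{pmatrix},
\qquad m^j=-MG_jM\xi^0(j).
\end{equation}
Let $u^*\in L^{4/3}(\Omega)^2$ be the very weak solution of \eqref{macro} with
Dirac masses $m^j$ at the corners, that is,
$\int u^*\cdot h=\sum_jm^j\cdot\xi[V_h](j)$. The flow-rate into the collateral
artery is $Q_\e=-\int_{\Gamma_0}u_\e\cdot e_2$.

\begin{theorem}\label{thm2}
Set $Q^1=(M\xi^0(1/2))_n$ and $Q^*=m^0_n+m^1_n$. Then
\begin{gather}
\big\|u_\e-\bar u_\e-\e^2|\log\e|\,u^*\big\|_{L^1(\Omega)}\le C\e^2,\label{L1}\\
Q_\e=\e Q^1+\e^2|\log\e|\,Q^*+O(\e^2).\label{flux}
\end{gather}
For every obstacle, $Q^*$ is a nonzero linear function of $(\pin,\pou)$. If
$Q^*\ne0$, then $u^*\ne0$, and \eqref{point} is sharp at all scales: for some
$j$ and some constant $K$,
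\begin{equation}\label{lower}
\frac1{t}\int_{\Omega_2\cap\{r_j=t\}}|u_\e-\cU_\e|\ge c\,\frac{\e^2}t\log\frac t\e
\qquad\text{for }K\e\le t\le\tfrac18 .
\end{equation}
In that case $\|u_\e-\cU_\e\|_{L^2(\Omega)}\ge c\,\e^2|\log\e|^{3/2}$ as well.
\end{theorem}

For symmetric wires, \eqref{flux} becomes
\[
Q_\e=\e M_{nn}\Big(\frac{\pin+\pou}2-\pod\Big)
\Big(1-\frac{16(\pi^2-2)}{\pi(\pi^2-4)}\,M_{nn}\,\e|\log\e|\Big)+O(\e^2).
\]

\subsection{The case of an aneurysm}
Now $U_\e$ solves \eqref{exact} with $u_\e=0$ on $\Gamma_{{\rm out},2}$ instead
of the outlet condition. The limit pressure in the sac is
\[
P_0=\frac{\pin+\pou}2+a\,\frac{M_{n+}}{M_{nn}} .
\]
We shift all pressures so that $P_0=0$, and keep the above definitions of
$U^0,\xi^0,K_q$ and $Q^*$. Then $Q^1=0$. Fix a smooth $\phi$ of integral $1$,
supported in $B((\frac12,-\frac34),\frac1{100})$. The corrector $U^1$ now
satisfies $u^1=0$ on $\Gamma_{{\rm out},2}$ and $\int\phi p^1=0$.

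\begin{theorem}\label{thm3}
The mean pressure $P_\e=\int\phi p_\e$ in the sac satisfies
\[
P_\e-P_0=\e|\log\e|\,Q^*/M_{nn}+O(\e).
\]
Moreover $|u_\e-\cU_\e|\le C(\omega+\e^2|\log\e|)$, the limits \eqref{limit}
hold, and
\[
\big\|\delta\big(p_\e-\bar p_\e-(P_\e-P_0)\one_{\Omega_2}\big)\big\|_{L^2(\Oe)}\le C\e^{3/2}.
\]
\end{theorem}

\subsection{The effect of inertia}
We return to the collateral artery and add the term $\Rey\,(u\cdot\nabla)u$ to
the momentum equation in \eqref{exact}. Put
$\cB u=(u^0\cdot\nabla)u+(u\cdot\nabla)u^0$. Let $\mathcal E$ be the set of
real numbers $\Rey$ for which the form
\[
\cA_{\Rey}(U,V)=\cA(U,V)+\Rey\int_\Omega\cB u\cdot v
\]
is degenerate on $X_0$. The added term is compact, so $\mathcal E$ has no finite
accumulation point, and $0\notin\mathcal E$. We shall see that $\cB u^1$ is
bounded. For $\Rey\notin\mathcal E$ we define $U^I\in X_0$ by
$\cA_{\Rey}(U^I,V)=-\Rey\int\cB u^1\cdot v$ for all $V\in X_0$. It vanishes in
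$\Omega_2$.

\begin{theorem}\label{thm4}
Let $\Rey\notin\mathcal E$. There is $c_0>0$ such that, for small $\e$, the
Navier--Stokes problem has exactly one weak solution
$(\tilde u_\e,\tilde p_\e)$ with
$\|\nabla(\tilde u_\e-u^0)\|_{L^2(\Omega)}\le c_0$. It satisfies
\[
\|\tilde u_\e-u_\e-\e u^I\|_{L^\infty(\Omega)}
+\|\delta(\tilde p_\e-p_\e-\e p^I)\|_{L^2(\Omega)}\le C\e^2|\log\e|,
\]
and its flow-rate differs from $Q_\e$ by $O(\e^2)$. Hence parts {\rm(i)--(iii)}
of Theorem \ref{thm1} hold for it, with $U^1+U^I$ in place of $U^1$ and with the
same $K_q$, and so does \eqref{flux}.
\end{theorem}

\section{Technical preliminaries}\label{s4}

\subsection{Weak solutions}
Let $U\in X_\e$, and let $\cR=I\times(-t,t)\subset\Omega$ be a rectangle with
$|I|\ge2\e$ and $t\ge\e$. Poincar\'e's inequality, applied cell by cell, and
Hardy's inequality in $x_2$ give
\begin{equation}\label{hardy}
\|u/d\|_{L^2(\cR)}\le C\|\nabla u\|_{L^2(\cR)},\qquad
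\|u\|_{L^2(\Gamma_0)}\le C\sqrt\e\,\|\nabla u\|_{L^2(\Omega)} .
\end{equation}
The first bound also holds in $X_0$. We use Ne\v cas' inequality \cite{Ga} in
the following form. If $E$ is a bounded connected Lipschitz domain and
$E'\subset E$ is open and nonempty, then
\begin{equation}\label{necas}
\|p\|_{L^2(E)}\le C\big(\|\nabla p\|_{H^{-1}(E)}+\|p\|_{L^2(E')}\big).
\end{equation}
The constant is invariant under dilations when $H^1_0(E)$ carries the gradient
norm. We apply \eqref{necas} to rectangles, and to the cells
$E_i=\e((i,i+1)\times(-1,1))\setminus S_\e$ with $E_i'=E_i\cap\Omega_2$.

\begin{lemma}\label{wp}
Let $X=X_\e$ or $X=X_0$. For each $\mathcal F\in X'$ there is a unique $U\in X$
with $\cA(U,\cdot)=\mathcal F$, and
$\|\cD U\|_{L^2(\Omega)}\le C\|\mathcal F\|_{X'}$.
\end{lemma}

\begin{proof}
We treat $X_\e$, the other case being simpler. By the Babu\v ska--Brezzi theorem
and \eqref{hardy}, it suffices to bound $\|p\|_{L^2}$ by a multiple of
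$n(p)=\sup_v\int p\dive v/\|\nabla v\|_{L^2}$. The rectangles $\Omega_2$ and
$(0,1)\times(\e,1)$ contain no obstacle, and each has a side in $\Gamma_N$.
Use Bogovski\u\i's theorem \cite{Ga}, together with one fixed field with nonzero
flux through that side. It follows that the divergence maps the admissible
fields supported in the rectangle onto $L^2$, with a uniformly bounded right
inverse. So the norm of $p$ on these rectangles is at most $Cn(p)$. The cells
$E_i$ are disjoint, whence $\sum_i\|\nabla p\|^2_{H^{-1}(E_i)}\le n(p)^2$.
Summing the squares of \eqref{necas} over the $E_i$ bounds $p$ in the remaining
layer.
\end{proof}

\subsection{Regularity for the limit problem}
The next lemma collects classical facts.

\begin{lemma}\label{reg}
Let $i\in\{1,2\}$.
\begin{enumerate}[\rm(a)]
\item For $q\in\{2,4\}$, the map $h\mapsto V_h$ is bounded from $L^q$ to
$W^{2,q}(\Omega_i)^2\times W^{1,q}(\Omega_i)$. In particular
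$\|DV_h\|_{C^{0,1/2}(\overline\Omega_i)}\le C\|h\|_{L^4}$.
\item Let $x\in\overline\Omega_i$ and $t\le1/2$. Suppose that $U$ is a weak
solution of \eqref{macro} with $b=0$ in $B(x,t)\cap\Omega_i$. Then, on
$B(x,t/2)\cap\Omega_i$,
\[
\sup|DU|+t^{1/2}[DU]_{C^{0,1/2}}\le Ct^{-1}\|DU\|_{L^2(B(x,t)\cap\Omega_i)} .
\]
If $b$ is smooth and vanishes within distance $t$ of the corners, the same holds
with the additional term $C\sum_{k\le3}t^{k-1}\|b^{(k)}\|_\infty$.
\end{enumerate}
\end{lemma}

Indeed, a reflection across $\Gamma_N$ removes this part of the boundary: the
normal velocity is extended evenly, the tangential velocity and the pressure
oddly. What remains are flat no-slip walls and no-slip right angles. At a right
angle the singular velocities are homogeneous of degree $\lambda$, where
$\sin^2(\lambda\pi/2)=\lambda^2$. The only root with real part in $(0,2]$ is
$\lambda=1$, and it corresponds to a constant pressure. Hence $W^{2,q}$
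regularity holds there for $q=2,4$; see \cite[\S7.3.3]{Gr} and \cite{Da}.
Part (b) follows by cutting off the stream function and scaling.

\subsection{Uniform estimates across the stent}
We say that $U\in X_\e$ is a \emph{solution in} $B(x,R)$ if $\cA(U,V)=0$ for all
$V\in X_\e$ that vanish outside $B(x,R)$. The same wording is used for $X_0$.

\begin{proposition}\label{lip}
Let $x\in\overline\Gamma_0$ and $2\e\le t\le R\le1/4$. If $U\in X_\e$ is a
solution in $B(x,R)$, then
\[
\|\cD U\|_{L^2(B(x,t))}\le C\frac tR\|DU\|_{L^2(B(x,R))}.
\]
\end{proposition}

\begin{proof}
Write $\|f\|_t$ for the quadratic mean of $f$ on $B(x,t)$. By \eqref{hardy} it
is enough to prove $\|DU\|_t\le C\|DU\|_R$. In Steps 1 and 2 we take
$20\e\le t\le R$.

\emph{Step 1: the layer carries little energy.} Let $(k_1\e,k_2\e)$ be the
smallest interval with $k_1,k_2\in\mathbb Z$ that contains
$(x_1-t/2,x_1+t/2)$. For $k\ge1$ put $h_k=2^k\e$ and
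\[
I_k=(0,1)\cap(k_1\e-h_k,k_2\e+h_k),\qquad \cR_k=I_k\times(-h_k,h_k),\qquad
\Sigma_k=\cR_{k+1}\setminus\cR_k .
\]
We have $\cR_{k+1}\subset B(x,t)$ as long as $h_{k+1}+\e\le t/2$. For such $k$,
take $\zeta\ge0$ equal to $1$ on $\cR_k$ and to $0$ in
$\Omega\setminus\cR_{k+1}$, with $|\nabla\zeta|\le C/h_k$. Testing with
$(\zeta u,0)$ and using \eqref{hardy}, we get
\[
\|\nabla u\|^2_{L^2(\cR_k)}\le\Big|\int u\cdot\sigma(U)\nabla\zeta\Big|
\le C\|DU\|_{L^2(\Sigma_k)}\|\nabla u\|_{L^2(\cR_{k+1})}.
\]
Hence $\|\nabla u\|_{L^2(\cR_k)}\le C\|DU\|_{L^2(\Sigma_k)}$.

For the pressure, cut $I_{k+1}\times(\e,h_{k+1})$ and
$I_{k+1}\times(-h_{k+1},0)$ vertically into rectangles of width comparable to
$h_k$. At least half of each lies in $\Sigma_k$. Apply \eqref{necas} to these
rectangles, and then to the cells $E_i\subset\cR_{k+1}$. Since
$\nabla p=\Delta u$, this gives
\[
\|p\|_{L^2(\cR_k)}\le C\big(\|\nabla u\|_{L^2(\cR_{k+1})}+\|p\|_{L^2(\Sigma_k)}\big).
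\]
Altogether $\int_{\cR_k}|DU|^2\le C\int_{\Sigma_k}|DU|^2$. Adding
$C\int_{\cR_k}|DU|^2$ to both sides (hole filling) yields
$\int_{\cR_k}|DU|^2\le\frac C{C+1}\int_{\cR_{k+1}}|DU|^2$. By iteration there is
$\gamma>0$ such that
\begin{equation}\label{layer}
\|DU\|_{L^2(\cR_1)}\le C(\e/t)^\gamma\|DU\|_{L^2(B(x,t))}.
\end{equation}

\emph{Step 2: comparison with a limit solution.} Let $V\in X_0$ vanish outside
$B(x,t/2)$. By \eqref{comm} and \eqref{hardy},
\[
|\cA(\theta U,V)|=|\cC_\theta(U,V)|\le C\|DU\|_{L^2(\cR_1)}\|DV\|_{L^2}.
\]
Extend the functional $\cA(\theta U,\cdot)$ from these $V$ to $X_0$ without
increasing its norm. Solve the corresponding problem by Lemma \ref{wp}, and
subtract the result from $\theta U$. We obtain $U'\in X_0$ which is a solution
in $B(x,t/2)$. By \eqref{layer},
\begin{equation}\label{appr}
\|DU-DU'\|_{t/2}\le C(\e/t)^\gamma\|DU\|_t .
\end{equation}

\emph{Step 3: iteration.} Assume first that $x$ is a corner, or that
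$R\le r(x)$. Consider the pairs equal to $(\xi_\pm|x_2|e_1,P_\pm)$ for
$\pm x_2>0$, with constant $\xi_\pm$ and $P_\pm$. If $x$ is a corner, we require
$\xi_-=P_+=0$. These pairs solve the limit problem in $B(x,R)$. Their images
under $D$ form a space $\mathcal L$ of piecewise constant functions, on which
$\|\cdot\|_t$ does not depend on $t$. The boundary conditions and $\dive u'=0$
show that the two one-sided values of $DU'$ at $x$ define an element $L'$ of
$\mathcal L$. Lemma \ref{reg}(b) therefore gives
\[
\|DU'-L'\|_{\mu t}\le C\mu^{1/2}\|DU'-L\|_{t/2}\qquad
\text{for all }L\in\mathcal L,\ \mu\le1/4 .
\]
Set $H(t)=\min_{L\in\mathcal L}\|DU-L\|_t$. Fixing $\mu$ small and using
\eqref{appr}, we find
\[
H(\mu t)\le\tfrac12H(t)+C(\e/t)^\gamma\|DU\|_t .
\]
Let $t_k=\mu^kR\ge K\e$, where $K\ge20$, and let
$\Theta=\max_{i\le k}\|DU\|_{t_i}$. Summing the last inequality,
\[
\sum_{i\le k}H(t_i)\le2\|DU\|_R+CK^{-\gamma}\Theta .
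\]
The minimizers at $t_i$ and $t_{i+1}$ differ by at most $CH(t_i)$. Thus
$\Theta\le2\|DU\|_R+C\sum_{i\le k}H(t_i)$. For a large fixed $K$ we conclude
that $\Theta\le C\|DU\|_R$. This proves the claim for all $t\ge2\e$, because $t$
is comparable to one of these $t_k$ or to $R$.

Finally let $x$ be arbitrary. If $r(x)\ge R/8$, apply the above with $R/8$.
Otherwise put $t'=\max(t,r(x))$, and let $O_j$ be the nearest corner. The
non-corner case gives $\|DU\|_t\le C\|DU\|_{t'}$. If $t'\ge R/4$ we are done. If
not, $B(x,t')\subset B(O_j,2t')\subset B(O_j,R/2)\subset B(x,R)$, and the corner
case applies.
\end{proof}

For $f=(F,g,h)\in L^2(\Omega)^7$ we consider the problem: find $U\in X_\e$ with
\begin{equation}\label{fpb}
\cA(U,V)=\int_\Omega f\cdot\cD V=\int_\Omega F:\nabla v+gs+h\cdot\frac vd
\qquad\text{for all }V\in X_\e .
\end{equation}

\begin{proposition}\label{kernel}
The solution of \eqref{fpb} satisfies
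\[
\av{\cD U}(x)\le C\int_\Omega\frac{\av f(y)}{(d(x)+|x-y|)^2}\,dy
\qquad\text{for all }x\in\Omega .
\]
\end{proposition}

\begin{proof}
The operator $Tf=\cD U$ is self-adjoint on $L^2(\Omega)^7$, and it is uniformly
bounded by Lemma \ref{wp}. We claim that
\begin{equation}\label{offd}
\|\one_{B_x}T\one_{B_y}\|\le C\,d(x)d(y)/\ell^2,\qquad \ell=d(x)+d(y)+|x-y| .
\end{equation}
By self-adjointness we may assume $d(y)\le d(x)$. Put $R=\ell/100$,
$x'=(x_1,0)$ and $y'=(y_1,0)$. Then $B_x\subset B(x',2d(x))$, and likewise for
$y$. There are three cases.

If $d(y)>R/16$, the boundedness of $T$ suffices.

If $d(y)\le R/16$ and $d(x)>R/2$, then $B_x$ does not meet $B(y',R/8)$, as one
sees by comparing the values of $d$. Proposition \ref{lip} at $y'$ gives
$\|\one_{B_y}T\one_{B_x}\|\le Cd(y)/R$, which is \eqref{offd}.

If $d(y)\le R/16$ and $d(x)\le R/2$, then $B(x',R)$ and $B(y',R)$ are disjoint.
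Proposition \ref{lip} at $y'$ and self-adjointness give
$\|\one_{B(x',R)}T\one_{B_y}\|\le Cd(y)/R$. A second application, at $x'$,
provides the factor $d(x)/R$. This proves \eqref{offd}.

The function $\chi=\int_\Omega\one_{B_y}d(y)^{-2}dy$ is bounded below by a
positive constant. Write $f=\int_\Omega\one_{B_y}(f/\chi)\,d(y)^{-2}dy$ and
apply \eqref{offd} under the integral.
\end{proof}

Averages are turned into pointwise values by the following local result, which
is proved in Appendix \ref{appA}.

\begin{lemma}\label{bdd}
If $U\in X_\e$ satisfies \eqref{fpb}, with $(F,g)\in L^6$ and $h\in L^{3/2}$,
then
\[
|u|\le Cd\,\big(\av{\cD U}+\av{(F,g)}_6+\av h_{3/2}\big)\qquad\text{in }\Omega .
\]
\end{lemma}

\section{Proof of the main results}\label{s5}

\subsection{The case of a collateral artery}

\subsubsection{The periodic boundary layers}
The following proposition is proved in Appendix \ref{appB}.

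\begin{proposition}\label{cell}
The pair $(N^\xi,\Pi^\xi)$ exists, is unique, and is linear in $\xi$. The matrix
$M$ is symmetric, $M_{nn}>0$, and
\[
|\beta^\xi(y)|+\|(\nabla\beta^\xi,\varpi^\xi)\|_{L^2(y+(0,1)^2)}\le C|\xi|e^{-|y_2|}.
\]
If $\xi\neq0$, then $\beta^\xi$ is not identically zero.
\end{proposition}

We shall also need to vary the pressure below the stent. For this we give $\xi$
a fourth component, which is added to $\Pi^\xi$ (in the fluid) and to
$\Pi_\infty^\xi$. It changes neither $N^\xi$ nor $M\xi$. The fourth component of
a load $\xi[U]$ is $p(x_1,0^-)$; that of $\xi^0$ is zero. We put
\[
\tilde N^\xi=N^\xi-\theta N^\xi_\infty,\qquad
\tilde\Pi^\xi=\Pi^\xi-\theta\Pi^\xi_\infty .
\]
These functions vanish in the obstacles, belong locally to $H^1\times L^2$, and
decay as in Proposition \ref{cell}.

\subsubsection{The first order macroscopic corrector}

\begin{lemma}\label{dyad}
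Let $0<t\le1/8$. Let $b$ be smooth and supported in $\{t/2\le|x_1-j|\le2t\}$,
with $|b^{(k)}|\le t^{-k}$ for $k\le3$. Then the solution of \eqref{macro}
satisfies $\|DU\|_{L^2}\le C$ and $|DU|\le Ct/(t+r_j)^2$.
\end{lemma}

\begin{proof}
On each side of $\Gamma_0$, lift the data by a field $\tilde b$ that vanishes on
$\partial\Omega$ and outside $B(O_j,2t)$, with $|\nabla\tilde b|\le C/t$. Then
$U'=U-(\tilde b,0)\in X_0$ solves $\cA(U',\cdot)=-\cA((\tilde b,0),\cdot)$.
Lemma \ref{wp} gives the $L^2$ bound. Where $r_j\le8t$, Lemma \ref{reg}(b) then
gives $|DU|\le C/t$.

Now let $R=r_j(x)>8t$, and let $f$ be supported in $B(x,R/4)$. Define $V\in X_0$
by $\cA(V,\cdot)=\int f\cdot D(\cdot)$. It is a solution in $B(O_j,R/2)$, so
$|DV|\le C\|f\|_{L^2}/R$ on $B(O_j,2t)$. Consequently
\[
\Big|\int f\cdot DU\Big|=|\cA((\tilde b,0),V)|\le C\frac tR\|f\|_{L^2}.
\]
Thus $\|DU\|_{L^2(B(x,R/4))}\le Ct/R$, and Lemma \ref{reg}(b) concludes the
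proof.
\end{proof}

Near $O_0$ the leading part of $U^1$ is explicit. Let $b=M\xi^0(0)$ and
$\varphi=\arctan(x_1/|x_2|)$, and set
\[
\alpha_1=\frac{2b_n}\pi,\qquad
\alpha_2=\frac{2\pi b_--4b_n}{\pi^2-4},\qquad
\alpha_3=\frac{4b_--2\pi b_n}{\pi^2-4}.
\]
Define $U^{s,0}$ by $u^{s,0}=(\partial_2\Psi,-\partial_1\Psi)$ and
\[
\begin{aligned}
\Psi&=(b_++\alpha_1)x_2+\alpha_1x_1\varphi,&
p^{s,0}&=-2\alpha_1x_1/|x|^2&&(x_2>0),\\
\Psi&=\alpha_2(x_1-|x_2|\varphi)-\alpha_3x_1\varphi,&
p^{s,0}&=-2(\alpha_2|x_2|+\alpha_3x_1)/|x|^2&&(x_2<0).
\end{aligned}
\]
Differentiation shows that $U^{s,0}$ solves the Stokes equations in both
quadrants. It satisfies the conditions of \eqref{macro} on $\{x_1=0\}$, and it
has the constant data $b$ on $\{x_2=0\}$. For the lower quadrant this uses
$\frac\pi2\alpha_2-\alpha_3=b_-$ and $\alpha_2-\frac\pi2\alpha_3=b_n$. The load
of $U^{s,0}$ is $A^0/x_1$, where
\[
A^0=(0,\,-2\alpha_2,\,2\alpha_3-2\alpha_1,\,-2\alpha_3).
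\]
The first three components of $A^0$ form the vector $-G_0b$. The reflection
$x_1\mapsto1-x_1$ changes the signs of the components $+$ and $-$. It produces a
flow $U^{s,1}$ near $O_1$, with data $M\xi^0(1)$ and load $A^1/(1-x_1)$. In the
notation \eqref{Gj} we thus have $MA^j=m^j$ for $j=0,1$.

Fix $\psi\in C_c^\infty(1/2,2)$ with $\psi\ge0$ and
$\sum_{k\in\mathbb Z}\psi(2^k\,\cdot)=1$ on $(0,\infty)$. Let
$\mathbb D=\{2^{-k}:k\ge3\}$.

\begin{lemma}\label{u1}
We have $|u^1|\le C$ and $|DU^1|\le C/r$ in $\Omega_1\cup\Omega_2$. Moreover
$|D(U^1-U^{s,j})|\le C|\log r_j|$ where $r_j\le1/8$.
\end{lemma}

\begin{proof}
Multiply the stream function and the pressure of $U^{s,j}$ by a smooth radial
cut-off, equal to $1$ for $|x-O_j|\le1/4$ and to $0$ for $|x-O_j|\ge1/3$. This
preserves incompressibility and the conditions on $\partial\Omega$. We look for
$U^1$ as the sum of these two flows and a remainder.

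The remainder must solve \eqref{macro} with a bounded force, and with data $b'$
that are smooth on $[0,1]$ and vanish at both ends. By Lemma \ref{reg}(a), the
force contributes a bounded term to $DU^1$. Split $b'$ into the pieces
$\psi(|x_1-j|/t)b'$, with $t\in\mathbb D$ and $j=0,1$, and a piece supported in
$[1/8,7/8]$. The last piece contributes a bounded term. Each of the others is
$Ct$ times a function as in Lemma \ref{dyad}. So the corresponding solutions are
summable in $H^1\times L^2$ on each side, and their contribution to $|DU^1|$ is
at most
\[
C\sum_{t\in\mathbb D}\frac{t^2}{(t+r)^2}\le C(1+|\log r|).
\]
The flow so constructed satisfies the stated bounds. It also satisfies
\eqref{green}: if discs of radius $t$ around the corners are removed, the new
boundary terms in Green's formula are $O(t)$. Hence it is $U^1$.
\end{proof}

\subsubsection{The correction of the corner loads}
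The singular loads $A^j/|x_1-j|$ in turn drive a flow through the stent. We
truncate them at the scale of the wires by means of
\[
\lambda_\e(z)=\frac1z\sum_{t\in\mathbb D,\ t\ge\e}\psi(z/t).
\]
This function is supported in $[\e/2,1/4]$ and equals $1/z$ on $[2\e,1/8]$. Let
$U^c$, which depends on $\e$, solve \eqref{macro} with
$b=\sum_jm^j\lambda_\e(|x_1-j|)$. Lemma \ref{dyad} gives
\begin{equation}\label{uc}
|DU^c|\le C\sum_{t\in\mathbb D,\ t\ge\e}\frac1{(t+r)^2}
\le C\,\frac{1+\log(\rho/\e)}{\rho^2},\qquad \e^2|u^c|\le C\omega .
\end{equation}
For the second bound, join $x$ to $\Gamma_0$ by a path of length at most
$2|x_2|$ along which $r$ is comparable to $r(x)$, and use $|b|\le C/\rho$.

Now set
\[
\hat U=U^0+\e U^1+\e^2U^c,\qquad
\hat\xi(x_1)=\xi^0(x_1)+\e\sum_jA^j\lambda_\e(|x_1-j|),\qquad
\nu=\frac\e{\rho^{1/2}}+\Big(\frac\e\rho\Big)^{3/2}.
\]
Note that $\hat\xi$ is bounded, that $c\e\le\nu\le C\e/\rho$, and that
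$\int_0^1\nu(t,0)\,dt\le C\e$. We claim that
\begin{equation}\label{match}
\begin{aligned}
\big|\hat u-\e N_\infty^{\hat\xi(x_1)}(x/\e)\big|&\le C\e\nu&&\text{for }|x_2|\le2\e,\\
\big|\partial_2\hat u-\partial_2N_\infty^{\hat\xi(x_1)}(x/\e)\big|
+\big|\hat p-\Pi_\infty^{\hat\xi(x_1)}(x/\e)\big|&\le C\nu&&\text{for }\e\le|x_2|\le2\e .
\end{aligned}
\end{equation}
Here $\partial_2N_\infty^\xi=\pm\xi_\pm e_1$.

Where $r\le4\e$ we have $\nu\ge c$, and \eqref{match} follows from Lemma
\ref{u1} and \eqref{uc}. Where $r\ge4\e$ we prove the second line for all
$|x_2|\le2\e$. The first then follows by integration in $x_2$, because the two
velocities agree at $x_2=0^\pm$. The flow $U^0$ matches $\xi^0$ up to $O(\e)$,
and $\e^2|DU^c|\le C(\e/\rho)^{3/2}$. For $r\ge1/8$ the remaining terms are
$O(\e)$. For $4\e\le r_j\le1/8$, replacing $\e U^1$ by $\e U^{s,j}$ costs
$C\e|\log r|\le C\nu$. Replacing $\e DU^{s,j}(x)$ by its value at $(x_1,0^\pm)$
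costs $C\e^2/r^2\le C\nu$, by homogeneity. At that point
$\partial_2u^{s,j}_2=0$, and the load of $\e U^{s,j}$ is exactly
$\hat\xi-\xi^0$. This proves \eqref{match}.

\subsubsection{The complete approximation}
Let
\[
\kappa_1=\min\Big(1,\frac{x_1}\e,\frac{1-x_1}\e\Big),\qquad
\kappa_2=\min\big(1,(2-4|x_2|)^+\big),\qquad
\eta(x)=\kappa_1\kappa_2\,\hat\xi(x_1).
\]
The function $\eta$ vanishes on $\partial\Omega$. We have $\rho\le Cd$ wherever
$\kappa_1\kappa_2\ne1$, and $\rho(x)\le\rho(x_1,0)\,d(x)/\e$ everywhere. Hence
\begin{equation}\label{eta}
|\eta-\xi^0|\le C\frac d\rho,\qquad
\e|\nabla\eta|\le C\Big(\e+\frac{d^2}{\rho^2}\Big)\le C\nu\,\frac{d^2}{\e^2}.
\end{equation}
In the strip $|x_2|\le2\e$, the functions $\eta$ and $\hat\xi$ differ only where
$r\le2\e$. So \eqref{match} holds with $\eta$ in place of $\hat\xi$. We define
$W=(u^W,p^W)\in X_\e$ by
\[
u^W=\theta\hat u+\e\tilde N^{\eta(x)}(x/\e),\qquad
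p^W=\theta\hat p+\tilde\Pi^{\eta(x)}(x/\e).
\]

\begin{proposition}\label{main}
We have $|u_\e-u^W|+d\,\av{\cD(U_\e-W)}\le C\e^2/\rho$ in $\Omega$.
\end{proposition}

\begin{proof}
Let $\cN^k=(\e N^\xi(x/\e),\Pi^\xi(x/\e))$, where $\xi$ is the $k$-th basis
vector of $\RR^4$. Define $\cN^k_\infty$ and
$\tilde\cN^k=\cN^k-\theta\cN^k_\infty$ in the same way. Then
$W=\theta\hat U+\sum_k\eta_k\tilde\cN^k$. For $V\in X_\e$, the equations give
\[
\cA(\hat U,\theta V)=\Lambda(\theta v),\qquad \cA(\cN^k,\eta_kV)=0,\qquad
\cA(\cN^k_\infty,\theta\eta_kV)=0 .
\]
The form $\cC_\theta$ involves only derivatives in $x_2$, and $\partial_2\eta=0$
on the support of $\nabla\theta$. Therefore
$\cC_\theta(\cN_\infty^k,\eta_kV)=\cC_\theta(\eta_k\cN^k_\infty,V)$. Applying
\eqref{comm}, we obtain
\[
\cA(U_\e-W,V)=\Lambda((1-\theta)v)
-\cC_\theta\Big(\hat U-\sum_k\eta_k\cN^k_\infty,V\Big)
-\sum_k\cC_{\eta_k}(\tilde\cN^k,V).
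\]
Each term on the right has the form $\int f\cdot\cD V$. The first equals
\[
-\int_{\Omega_1}(1-\theta)\,\partial_1\big((1-\kappa_1)p^0v_1\big),
\]
so its $f$ is bounded and supported in $\{r\le2\e\}$, where $\nu\ge c$. For the
second, \eqref{match} gives $|f|\le C\nu\one_{\{|x_2|\le2\e\}}$. For the third,
$|(F,g)|\le C\e|\nabla\eta||\tilde N|$ and
$|h|\le Cd|\nabla\eta||(\nabla_y\tilde N,\tilde\Pi)|$. By \eqref{eta} and
Proposition \ref{cell}, the sum satisfies
\begin{equation}\label{res}
\av{(F,g)}_6+\av h\le C\nu\,e^{-|x_2|/4\e}.
\end{equation}
Since $\nu(y)\le\nu(y_1,0)$, Proposition \ref{kernel} yields
\[
\av{\cD(U_\e-W)}(x)\le C\e\int_0^1\frac{\nu(t,0)\,dt}{(d(x)+|x_1-t|)^2}.
\]
Where $\rho(t,0)\ge\rho(x)/4$ we use $\nu(t,0)\le C\e/\rho(x)$; this part is at
most $C\e^2/(\rho d)$. Elsewhere
$d(x)+|x_1-t|\ge\rho(x)-\rho(t,0)\ge\frac34\rho(x)$, and we use
$\int_0^1\nu\le C\e$; this part is at most $C\e^2/\rho^2$. As $d\le\rho$, the
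averaged estimate follows. The pointwise one follows from Lemma \ref{bdd} and
\eqref{res}.
\end{proof}

\subsubsection{Error estimates}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $p^0=\Pi_\infty^{\xi^0}$, the definitions give
\[
\begin{aligned}
u^W-\cU_\e-\e^2u^c&=(\theta-1)\big(\hat u-\e N_\infty^{\xi^0}\big)+\e\tilde N^{\eta-\xi^0},\\
p^W-\cP_\e&=(\theta-1)\e p^1+\theta\e^2p^c+\tilde\Pi^{\eta-\xi^0},
\end{aligned}
\]
where the cell functions are evaluated at $x/\e$. By \eqref{match}, \eqref{eta}
and Proposition \ref{cell}, the first line is $O(\e^2/\rho)$. With Proposition
\ref{main} we get
\begin{equation}\label{key}
|u_\e-\cU_\e-\e^2u^c|\le C\e^2/\rho\qquad\text{in }\Omega .
\end{equation}
In the second line, $\delta\,\e|p^1|\le C\e^2/\rho$ for $|x_2|\le2\e$ by Lemma
\ref{u1}. Next, $d\,\e^2|p^c|\le C\omega$ by \eqref{uc}, and
$\av{d\,\tilde\Pi^{\eta-\xi^0}}\le C\e^2/\rho$ by \eqref{eta}. Together with
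\eqref{uc} and Proposition \ref{main}, this proves \eqref{point}.

We have $\omega\le\e^2\rho^{-1}(1+\log(\rho/\e))\le\e$. Integrating,
\[
\|\omega\|_{L^q}\le C\e^2|\log\e|\ \ (q<2),\qquad
\|\omega\|_{L^2}\le C\e^2|\log\e|^{3/2},\qquad
\|\omega\|_{L^q}\le C\e^{1+2/q}\ \ (q>2).
\]
This gives (iii), and shows that $\|\omega\|_{L^q}=o(\e^{1+1/q})$ for
$1<q<\infty$. On the other hand,
\[
\e^{-1}\int_\Omega|\beta^{\xi^0(x_1)}(x/\e)|^q\,dx
=\e\sum_{0\le i<1/\e}\int_{Z\cap\{|y_2|<1/\e\}}|\beta^{\xi^0(\e i+\e y_1)}(y)|^q\,dy
\longrightarrow K_q^q .
\]
Hence \eqref{limit} holds. If $\xi^0\not\equiv0$, then $K_q>0$ by Proposition
\ref{cell}. In that case the supremum of $|\cU_\e-\bar u_\e|$ over
$\{1/4\le x_1\le3/4\}$ is at least $c\e$, while $\omega\le C\e^2|\log\e|$ there.
The upper bound in $L^\infty$ follows from $\omega\le\e$. This proves (ii).

The first bound in (i) follows from (ii), (iii) and
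$\|d\,\varpi^{\xi^0}(\cdot/\e)\|_{L^2}\le C\e^{3/2}$. Finally, let $v$ belong to
$H^1_0(\Oe)$ or to $H^1_0(\Omega_1\cup\Omega_2)$. Then
$\|v/d\|_{L^2}\le C\|\nabla v\|_{L^2}$ as in \eqref{hardy}, and
$\|v/r\|_{L^2}\le C\|\nabla v\|_{L^2}$ by Hardy's inequality in
$H^1_0(\Omega)$. So $\|v/\delta\|_{L^2}\le C\|\nabla v\|_{L^2}$, and the
$H^{-1}$ bounds follow by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $\int\lambda_\e=|\log\e|+O(1)$ and $\int z^{1/2}\lambda_\e(z)\,dz\le C$.
By \eqref{green} and Lemma \ref{reg}(a),
\[
\int_\Omega u^c\cdot h=\sum_jm^j\cdot\int_0^1\lambda_\e(|t-j|)\,\xi[V_h](t)\,dt
=|\log\e|\int_\Omega u^*\cdot h+O(\|h\|_{L^4}).
\]
So $u^c-|\log\e|u^*$ is bounded in $L^{4/3}$. Both $\e^2/\rho$ and
$\cU_\e-\bar u_\e$ are $O(\e^2)$ in $L^1$. Thus \eqref{key} implies \eqref{L1}.

By incompressibility, $Q_\e$ is the downward flux of $u_\e$ through
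$\{x_2=-1/4\}$. On this line $|u_\e-\hat u|\le C\e^2$ by \eqref{key}. The flux
of $\hat u$ equals $\e\int_0^1(M\hat\xi)_n\,dx_1$, which gives \eqref{flux}.

For $\pin=\pou=1$ we have $\xi^0=e_n:=(0,0,1)$, and
\[
Q^*=-Me_n\cdot(G_0+G_1)Me_n<0 .
\]
Indeed $G_0+G_1$ is diagonal and nonnegative, its last entry is positive, and
$M_{nn}>0$. So $Q^*$ is a nonzero linear function of the data.

Assume now that $Q^*\ne0$. The flux of $u_\e-\bar u_\e$ through every horizontal
section of $\Omega_2$ is $Q_\e-\e Q^1$. Hence
$\|u_\e-\bar u_\e\|_{L^1}\ge|Q_\e-\e Q^1|$, and $u^*\neq0$ by \eqref{L1} and
\eqref{flux}. Choose $j$ with $m^j_n\ne0$. The flux of $u^c$ through
$\Omega_2\cap\{r_j=t\}$ is
\[
m^j_n\int_0^t\lambda_\e=m_n^j\log(t/\e)+O(1).
\]
This curve has length $2t$. By \eqref{key}, the flux of $u_\e-\cU_\e-\e^2u^c$
through it is $O(\e^2)$. This proves \eqref{lower}. The lower bound in $L^2$
follows by the Cauchy--Schwarz inequality on each curve and integration in $t$.
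\end{proof}

\subsection{The case of an aneurysmal sac}

\begin{proof}[Proof of Theorem \ref{thm3}]
We replace the outlet by an artificial drain. Move $\Gamma_{{\rm out},2}$ from
$\Gamma_N$ to $\Gamma_D$, and add the constraint $\int\phi p=0$ to the
definitions of $X_\e$ and $X_0$. In every variational problem, the equation for
the divergence now holds up to a term $k\phi$, where the constant $k$ is
unknown. The preceding proofs require only the following changes.
\begin{itemize}
\item In Lemma \ref{wp}, the pressure in $\Omega_2$ is controlled by
Ne\v cas' inequality and the constraint.
\item In Lemma \ref{reg}, $\Omega_2$ has two more right angles, and a term
$C|k|$ appears in (b) for squares that meet $\supp\phi$. By the divergence
theorem, $k=0$ for $V_h$, and $|k|\le Ct$ in Lemma \ref{dyad}. So that lemma is
unchanged.
\item Propositions \ref{lip} and \ref{kernel} use only Lemma \ref{wp} and
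squares that do not meet $\supp\phi$.
\item The proof of Lemma \ref{bdd} takes place in $B(x,d(x)/8)$. If this square
meets $\supp\phi$, then $\supp\phi\subset B_x$. Integrating the equation for the
divergence over $B_x$ gives $|k|\le C\av{(\nabla u,g)}(x)$, so $k\phi$ can be
included in $g$.
\item The pair $W$ satisfies the constraint, since $\eta=0$ on $\supp\phi$.
\end{itemize}
Hence Theorem \ref{thm1} and \eqref{flux} hold for the drained problem, with
constants proportional to the size of the data.

For $P\in\RR$, solve the drained problem with data $\pin-P$ and $\pou-P$, and
add $P$ to the pressure in $\Oe$. Call the result $U^P$, and its flow-rate
$Q(P)$. The flow in the closed sac is $U_\e=U^{P_\e}$, and $Q(P_\e)=0$. Recall
that $P_0=0$ and $Q^1=0$. In particular the drain of $U^1$ vanishes for $P=0$,
so $U^1$ is then the corrector of the statement. By \eqref{flux},
\[
Q(P)=-\e M_{nn}P+\e^2|\log\e|\big(Q^*+O(|P|)\big)+O\big(\e^2(1+|P|)\big).
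\]
This gives the expansion of $P_\e$.

Finally, $U^P$ is affine in $P$. Its slope $U^\sharp$ corresponds to data with
$a=0$. Theorem \ref{thm1} and Lemma \ref{u1} show that $|u^\sharp|\le C\e$ and
$\|\delta(p^\sharp-\one_{\Omega_2})\|_{L^2(\Oe)}\le C\e$. The other assertions
follow from $|P_\e|\le C\e|\log\e|$ and from Theorem \ref{thm1} for $P=0$.
\end{proof}

\subsection{The Navier--Stokes equations}

\begin{proof}[Proof of Theorem \ref{thm4}]
\emph{Step 1: the linearized problem.} We claim that Lemma \ref{wp} holds for
$\cA_{\Rey}$ on $X_\e$ when $\e$ is small. By the Fredholm alternative, only the
estimate has to be proved. If it fails, there are $\e\to0$ and pairs
$U\in X_\e$ of norm $1$ with $\|\cA_{\Rey}(U,\cdot)\|_{X_\e'}\to0$. A
subsequence converges weakly, and the limit lies in $X_0$ by \eqref{hardy}.
Pairs that vanish near $\Gamma_0$ are dense in $X_0$, and each belongs to $X_\e$
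for small $\e$. So the limit is in the kernel of $\cA_{\Rey}$, and it is zero.
Then $\cB u\to0$ weakly in $L^2$, hence strongly in the dual of $H^1(\Omega)^2$.
This contradicts Lemma \ref{wp}.

\emph{Step 2: an approximate solution.} Since $|u^0|\le C|x_2|$, Lemma \ref{u1}
shows that $\cB u^1$ is bounded. By Lemma \ref{reg}(a), with $q=2$ and then
$q=4$, both $DU^I$ and $h^I=-\Rey\,\cB(u^1+u^I)$ are bounded. Define
$Y=(u^Y,p^Y)\in X_\e$ by $\cA(Y,V)=\int\theta h^I\cdot v$. By \eqref{comm},
\[
\cA(Y-\theta U^I,V)=-\cC_\theta(U^I,V),
\]
which has the form \eqref{fpb} with $|f|\le C\one_{\{|x_2|\le2\e\}}$.
Proposition \ref{kernel} and Lemma \ref{bdd} give
\begin{equation}\label{Y}
|u^Y-\theta u^I|+d\,\av{\cD(Y-\theta U^I)}\le C\e .
\end{equation}
Put $w=u_\e+\e u^Y-u^0$ and $w'=w-\e\theta(u^1+u^I)$. Then
\[
w'=(u_\e-u^W)-(1-\theta)u^0+\e^2\theta u^c+\e\tilde N^\eta(\cdot/\e)+\e(u^Y-\theta u^I).
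\]
By Proposition \ref{main}, \eqref{uc}, \eqref{Y} and Lemma \ref{u1},
\[
|w'|+d\av{\nabla w'}\le C\big(\omega+\e e^{-|x_2|/4\e}\big),\qquad
|w|+d\av{\nabla w}\le C\e .
\]
In particular $\|w\|_{H^1}\le C\sqrt\e$. We have $(u^0\cdot\nabla)u^0=0$, and
$\cB$ commutes with $\theta$. So $U_\e+\e Y$ solves the Navier--Stokes problem
up to the force
\[
k=\Rey\,\big(\cB w'+(w\cdot\nabla)w\big),\qquad
\av{dk}\le Cd\big(\omega+\e e^{-|x_2|/4\e}\big)+C\e^2\le C\e^2|\log\e| .
\]

\emph{Step 3: the remainder.} The pair $U_\e+\e Y+U$, with $U\in X_\e$, is a
solution if and only if, for all $V\in X_\e$,
\[
\cA_{\Rey}(U,V)=-\int k\cdot v
-\Rey\int\big((w\cdot\nabla)u+(u\cdot\nabla)w+(u\cdot\nabla)u\big)\cdot v .
\]
The trilinear form is bounded on $H^1(\Omega)$, and $\|w\|_{H^1}\to0$. By Step 1
and the contraction principle, there is exactly one solution with
$\|\nabla u\|_{L^2}$ below a fixed small constant. It satisfies
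$\|\cD U\|_{L^2}\le C\|dk\|_{L^2}\le C\e^2|\log\e|$.

All the convective terms containing $u$, including $\cB u$, have $L^{3/2}$ norm
at most $C\|u\|_{H^1}$. Also $d\av{\cD U}\le C\|\cD U\|_{L^2}$. Lemma \ref{bdd}
therefore gives $\|u\|_{L^\infty}\le C\e^2|\log\e|$. Combined with \eqref{Y} and
the boundedness of $DU^I$, these bounds prove the estimate of the theorem.

On $\Gamma_0$ we have $\e|u^Y|\le C\e^2$ by \eqref{Y}, and
$\|u\|_{L^2(\Gamma_0)}\le C\e^{5/2}|\log\e|$ by \eqref{hardy}. Hence the two
flow-rates differ by $O(\e^2)$.
\end{proof}

\appendix
\section{Local boundedness: proof of Lemma \ref{bdd}}\label{appA}

We follow Giaquinta and Modica \cite{GM}. Rescale so that $d(x)=1$. The part of
$\Oe$ in $B_x$ then has a uniform Lipschitz character, and the obstacles stay at
a uniform distance from $\partial\Omega$. By the embedding
$W^{1,6/5}(B_x)\subset L^3(B_x)$ and the Hahn--Banach theorem, the term
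$\int h\cdot v/d$ can be rewritten on $B_x$ as $\int f'\cdot\cD V$, with
$\|f'\|_{L^6}\le C\|h\|_{L^{3/2}}$. So we may assume that $f\in L^6(B_x)$.

Let $B_t=B(z,t)$, where $t$ is small and $B_{Kt}\subset B(x,1/8)$. The constant
$K$ depends only on the Lipschitz character. If $B_{2t}$ meets $S_\e$, or its
closure meets $\Gamma_D$, put $u'=0$. Otherwise let $u'$ be the mean of $u$ on
$B_{2t}$, with its tangential component replaced by $0$ if the closure of
$B_{2t}$ meets $\Gamma_N$. Put $p'=0$ if the closure of $B_{2t}$ meets
$\Gamma_N$, and otherwise let $p'$ be a suitable local mean of $p$. The
Sobolev--Poincar\'e and Ne\v cas inequalities give
\[
\|u-u'\|_{L^2(B_{2t})}\le C\|\nabla u\|_{L^1(B_{Kt})},\qquad
\|p-p'\|_{L^2(B_{2t}\cap\Oe)}\le C\|(\nabla u,f)\|_{L^2(B_{Kt})} .
\]
Near $\Gamma_N$ the second inequality uses a test field with nonzero flux, as in
Lemma \ref{wp}.

Test \eqref{fpb} with $(\zeta^2(u-u'),0)$, where $\zeta$ is a cut-off between
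$B_t$ and $B_{2t}$. The constant $p'$ does not contribute, and $\dive u=-g$ in
the fluid. For every $\iota>0$ we obtain
\[
\int_{B_t}|\nabla u|^2\le\iota\int_{B_{Kt}}|\nabla u|^2
+\frac{C_\iota}{t^2}\Big(\int_{B_{Kt}}|\nabla u|\Big)^2+C_\iota\int_{B_{Kt}}|f|^2 .
\]
Extend $\nabla u$ and $f$ by zero outside $\Omega$. Gehring's lemma, in the form
of \cite[Ch.~V, Prop.~1.1]{Gi}, gives an exponent $q\in(2,6]$ such that
\[
\|\nabla u\|_{L^q(B(x,1/16))}\le C\big(\|\nabla u\|_{L^2(B_x)}+\|f\|_{L^6(B_x)}\big).
\]
The embedding $W^{1,q}\subset L^\infty$ concludes the proof. The argument is
local, so it also shows that the cell velocities are bounded near the obstacles.
\qed

\section{Periodic boundary layers}\label{appB}

\begin{proof}[Proof of Proposition \ref{cell}]
Let $\mathcal H$ be the Hilbert space of periodic divergence-free fields $v$
that vanish on the obstacles and have $\nabla v\in L^2(Z)$. Denote by
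$\bar v(y_2)$ the mean in $y_1$. The Lax--Milgram theorem gives
$w^\xi\in\mathcal H$ such that
\begin{equation}\label{LM}
\int_Z\nabla w^\xi:\nabla v=\xi_+\bar v_1(1)+\xi_-\bar v_1(0)-\xi_n\bar v_2(0)
\qquad\text{for all }v\in\mathcal H .
\end{equation}
Put $N^\xi=w^\xi+(\xi_+(y_2-1)^++\xi_-(-y_2)^+)e_1$. If $v\in\mathcal H$
vanishes for large $|y_2|$, then $\bar v_2=0$ and
$\int_Z\nabla N^\xi:\nabla v=0$. De Rham's theorem provides a periodic pressure
$\Pi^\xi$.

We expand in Fourier series in $y_1$ above and below the obstacles, as in
\cite{JM96}. The nonzero modes decay like $(1+|y_2|)e^{-2\pi|y_2|}$ or faster,
and the zero modes of $w^\xi$ and $\Pi^\xi$ are constant. This gives the far
field of the velocity in \eqref{far}, with
\[
b=\big(\bar w^\xi_1(1)-\xi_+,\ \bar w^\xi_1(0),\ -\bar w^\xi_2(0)\big).
\]
There is $v\in\mathcal H$ equal to $-e_2$ for large $|y_2|$: cut off the stream
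function $y_1$ near $\js$. For this $v$, \eqref{LM} gives
$\int_Z\nabla N^\xi:\nabla v=\xi_n$. By Green's formula the same integral is
$\Pi^\xi(+\infty)-\Pi^\xi(-\infty)$. So $\Pi^\xi$ can be normalized as in
\eqref{far}. Uniqueness follows from the energy identity for $\xi=0$, and
boundedness from Appendix \ref{appA}.

By \eqref{LM},
$\int_Z\nabla w^\xi:\nabla w^{\xi'}=\xi\cdot M\xi'+\xi_+\xi'_+$. Hence $M$ is
symmetric. The field $v$ above shows that $w^{e_n}\ne0$, so $M_{nn}>0$.

Finally, suppose that $\beta^\xi=0$. Then $N_\infty^\xi$ vanishes on $\js$,
which has interior points, and therefore on all of $\{y_2>0\}$. By analyticity
$N^\xi=0$ in the connected fluid domain. The pressure is then constant, and
$\xi=0$.
\end{proof}

\begin{proposition}\label{asym}
If $\js$ is symmetric under $y_1\mapsto1-y_1$, then $M_{+n}=M_{-n}=0$. There are
smooth obstacles, arbitrarily close to a disc, for which $M_{+n}\ne0$.
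\end{proposition}

\begin{proof}
The reflection changes the signs of the components $+$ and $-$ of both $\xi$ and
$b$, and preserves the components $n$. This proves the first claim.

For the second, start from a centred disc. Move its boundary with a smooth
normal speed $\varphi$, the normal $\mathbf n$ pointing into the fluid. We use
the classical Hadamard variation for Stokes flow \cite{Pi}. The derivative of
$N^\xi$ solves the cell problem with zero load and with boundary value
$-\varphi\,\partial_{\mathbf n}N^\xi$, which is tangential. Green's formula
against $N^{\xi'}$ gives
\[
\xi'\cdot\dot M\xi
=-\int_{\partial\js}\varphi\,\partial_{\mathbf n}N^\xi\cdot\partial_{\mathbf n}N^{\xi'}
=-\int_{\partial\js}\varphi\,\operatorname{curl}N^\xi\,\operatorname{curl}N^{\xi'} .
\]
The function $\operatorname{curl}N^\xi$ is harmonic, and it converges
exponentially to constants as $y_2\to\pm\infty$. If it vanishes on the circle,
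its Dirichlet integral is zero, so it vanishes everywhere. Then $\xi_\pm=0$ and
$\nabla\Pi^\xi=0$, that is, $\xi=0$.

Thus, for $\xi=(1,0,0)$ and $\xi'=(0,0,1)$, the two curls are nonzero real
analytic functions on the circle. Their product is not identically zero. Taking
$\varphi$ equal to this product gives $\dot M_{+n}<0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Al} G. Allaire, Homogenization of the Navier--Stokes equations in open
sets perforated with tiny holes II, \emph{Arch. Rational Mech. Anal.} 113 (1991).
\bibitem{AS} S. N. Armstrong and C. K. Smart, Quantitative stochastic
homogenization of convex integral functionals, \emph{Ann. Sci. \'Ec. Norm.
Sup\'er.} 49 (2016).
\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of
homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987).
\bibitem{BBM} E. Bonnetier, D. Bresch and V. Mili\v si\'c, A priori convergence
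estimates for a rough Poisson--Dirichlet problem with natural vertical boundary
conditions, arXiv:0809.2454.
\bibitem{Co} C. Conca, \'Etude d'un fluide traversant une paroi perfor\'ee I, II,
\emph{J. Math. Pures Appl.} 66 (1987).
\bibitem{Da} M. Dauge, Stationary Stokes and Navier--Stokes systems on two- or
three-dimensional domains with corners I, \emph{SIAM J. Math. Anal.} 20 (1989).
\bibitem{DSS} B. Delourme, K. Schmidt and A. Semin, When a thin periodic layer
meets corners: asymptotic analysis of a singular Poisson problem,
arXiv:1506.06964.
\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the
Navier--Stokes Equations}, 2nd ed., Springer, 2011.
\bibitem{GV} D. G\'erard-Varet, The Navier wall law at a boundary with random
roughness, \emph{Comm. Math. Phys.} 286 (2009).
\bibitem{Gi} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations
and Nonlinear Elliptic Systems}, Princeton University Press, 1983.
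\bibitem{GM} M. Giaquinta and G. Modica, Non linear systems of the type of the
stationary Navier--Stokes system, \emph{J. Reine Angew. Math.} 330 (1982).
\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman,
1985.
\bibitem{HP} M. Higaki and C. Prange, Regularity for the stationary
Navier--Stokes equations over bumpy boundaries and a local wall law,
arXiv:1911.12609.
\bibitem{HPZ} M. Higaki, C. Prange and J. Zhuge, Large-scale regularity for the
stationary Navier--Stokes equations over non-Lipschitz boundaries, \emph{Anal.
PDE} 17 (2024).
\bibitem{JM96} W. J\"ager and A. Mikeli\'c, On the boundary conditions at the
contact interface between a porous medium and a free fluid, \emph{Ann. Scuola
Norm. Sup. Pisa} 23 (1996).
\bibitem{JM01} W. J\"ager and A. Mikeli\'c, On the roughness-induced effective
boundary conditions for an incompressible viscous flow, \emph{J. Differential
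Equations} 170 (2001).
\bibitem{KIG} J. Knoch, P. Italiano, M. Gahn, C. Gr\"aser and M. Neuss-Radu,
Numerical investigation of a homogenized model with effective interface
conditions for Stokes flow through porous membranes, arXiv:2609.37068.
\bibitem{Mi} V. Mili\v si\'c, Blood-flow modelling along and trough a braided
multi-layer metallic stent, arXiv:0908.2513.
\bibitem{Mi2} V. Mili\v si\'c, Very weak estimates for a rough Poisson--Dirichlet
problem with natural vertical boundary conditions, arXiv:0812.4340.
\bibitem{NP} L. C. Nitsche and P. Parthasarathi, Stokes flow singularity at the
junction between impermeable and porous walls, \emph{J. Fluid Mech.} 713 (2012).
\bibitem{Pi} O. Pironneau, On optimum profiles in Stokes flow, \emph{J. Fluid
Mech.} 59 (1973).
\bibitem{Sp} G. Sperone, On the steady motion of a Navier--Stokes flow across a
sieve with prescribed pressure drop in a finite pipe, arXiv:2411.03927.
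\bibitem{Ta} G. I. Taylor, On scraping viscous fluid from a plane surface, in
\emph{Miszellaneen der Angewandten Mechanik}, Akademie-Verlag, 1962.
\bibitem{ZG} G. A. Zampogna and F. Gallaire, Effective stress jump across
membranes, \emph{J. Fluid Mech.} 892 (2020).
\end{thebibliography}

\end{document}
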